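\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corr}{Corollary}[section]

\newcommand{\ddd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\title{A short proof of the linearization theorem\\ for Nijenhuis operators in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

An operator field $R$ on a manifold is a \textbf{Nijenhuis operator} if its torsion
$$
\mathcal N_R(\xi,\eta)=R^2[\xi,\eta]+[R\xi,R\eta]-R[R\xi,\eta]-R[\xi,R\eta]
$$
is zero for all vector fields $\xi,\eta$. We consider $R$ near a \textbf{point of scalar type}, that is, a point where $R=\lambda\Id$. Subtracting $\lambda\Id$ does not change the torsion, so we put the point at the origin and assume $R(0)=0$. Functions and fields are germs at the origin, and coordinate changes fix the origin. They are either all $C^\infty$ (the smooth category) or all real analytic (the analytic category).

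Let $R_1$ be the linear part of $R$. Its torsion is the linear part of $\mathcal N_R$, so $R_1$ is Nijenhuis. A coordinate change acts on $R_1$ through its differential at the origin. Hence the formula $\xi\star\zeta=R_1(\zeta)\xi$ defines an algebra on the tangent space, called the \textbf{isotropy algebra} of $R$. For any linear field $R_1$ and constant fields $\xi,\eta$, the value of $\mathcal N_{R_1}(\xi,\eta)$ at $\zeta$ is
$$
(\xi\star\eta)\star\zeta-\xi\star(\eta\star\zeta)-(\eta\star\xi)\star\zeta+\eta\star(\xi\star\zeta).
$$
Algebras in which this expression vanishes are called \textbf{left-symmetric} (LSA). Thus an LSA up to isomorphism is the same as a linear Nijenhuis operator up to linear coordinate changes \cite{winterhalder}.

The operator $R$ is \textbf{linearizable} if its entries are linear in some coordinates. By analogy with Poisson geometry \cite{weinstein}, an LSA is \textbf{non-degenerate} if every Nijenhuis operator with this isotropy algebra is linearizable, and \textbf{degenerate} otherwise \cite{bkm,kon1}.

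This paper gives a new proof of the following three theorems of Konyaev \cite[Theorems 1.2--1.4]{kon1}. The first is a list of algebras; its non-commutative part over $\mathbb C$ is due to Burde \cite{burde}.

\begin{theor}\label{class}
Every real two-dimensional LSA is isomorphic to exactly one of the algebras given by the following linear operators, where $\alpha,\beta\in\mathbb R$ and $\beta\ne0$:
\begin{gather*}
\mathfrak b_{1,\alpha}:\mat{0}{x}{0}{\alpha y},\qquad
\mathfrak b_{2,\beta}:\mat{y}{(1-\frac1\beta)x}{0}{y},\qquad
\mathfrak b_3:\mat{0}{x+y}{0}{y},\\
\mathfrak b_4^{\pm}:\mat{0}{-x}{\pm x}{-2y},\qquad
\mathfrak b_5:\mat{y}{y}{0}{y},\qquad
\mathfrak c_1:\mat{0}{0}{0}{0},\qquad
\mathfrak c_2:\mat{0}{0}{0}{y},\\
\mathfrak c_3:\mat{0}{y}{0}{0},\qquad
\mathfrak c_4:\mat{y}{x}{0}{y},\qquad
\mathfrak c_5^{\pm}:\mat{y}{x}{\pm x}{y}.
\end{gather*}
\end{theor}

The main result concerns non-degeneracy. Put
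$$
\Sigma_+=\{3,4,5,\dots\}\cup\{\tfrac12,\tfrac13,\tfrac14,\dots\},\qquad
\Sigma_{\mathrm{sm}}=\Sigma_+\cup\mathbb R_{\le0},\qquad
\Sigma_{\mathrm{an}}=\Sigma_+\cup\mathbb Q_{\le0}.
$$

\begin{theor}\label{smooth}
In the smooth category the two-dimensional LSA are divided as follows:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|}
\hline
Degenerate & Non-degenerate\\
\hline
$\mathfrak c_1,\ \mathfrak c_2,\ \mathfrak c_3,\ \mathfrak c_4,\ \mathfrak b_5,\ \mathfrak b_{2,\beta}$ &
$\mathfrak b_4^{\pm},\ \mathfrak c_5^{\pm},\ \mathfrak b_3$\\
$\mathfrak b_{1,\alpha}$ with $\alpha\in\Sigma_{\mathrm{sm}}$ &
$\mathfrak b_{1,\alpha}$ with $\alpha\notin\Sigma_{\mathrm{sm}}$\\
\hline
\end{tabular}
\end{center}
\end{theor}

An irrational $\alpha$ is a \textbf{Brjuno number} if $\sum_n q_n^{-1}\log q_{n+1}<\infty$, where $p_n/q_n$ are the convergents of its continued fraction. Let $\Sigma_{\mathrm u}$ be the set of negative irrationals that fail this condition.

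\begin{theor}\label{analytic}
In the analytic category the two-dimensional LSA, other than $\mathfrak b_{1,\alpha}$ with $\alpha\in\Sigma_{\mathrm u}$, are divided as follows:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|}
\hline
Degenerate & Non-degenerate\\
\hline
$\mathfrak c_1,\ \mathfrak c_2,\ \mathfrak c_3,\ \mathfrak c_4,\ \mathfrak b_5,\ \mathfrak b_{2,\beta}$ &
$\mathfrak b_4^{\pm},\ \mathfrak c_5^{\pm},\ \mathfrak b_3$\\
$\mathfrak b_{1,\alpha}$ with $\alpha\in\Sigma_{\mathrm{an}}$ &
$\mathfrak b_{1,\alpha}$ with $\alpha\notin\Sigma_{\mathrm{an}}\cup\Sigma_{\mathrm u}$\\
\hline
\end{tabular}
\end{center}
\end{theor}

The case $\alpha\in\Sigma_{\mathrm u}$ was left open in \cite{kon1}. It is the subject of the later paper \cite{kon2}, where the answer (degenerate) is derived from theorems of Yoccoz and P\'erez-Marco. We do not revisit that case.

The difficult algebras are $\mathfrak b_{1,\alpha}$ and $\mathfrak b_3$. In \cite{kon1} a smooth eigenvalue of $R$ is built from the Morse lemma and a singular ODE, and is used to make $R$ triangular. The other eigenvalue is then removed by studying first integrals of planar vector fields. Finally, a vector field is linearized and the linearizing map is made triangular, with a separate argument for $\alpha=2$. These steps rely on Poincar\'e--Dulac normal forms and the theorems of Chen \cite{chen} and Brjuno \cite{brjuno}. For $\alpha\in\Sigma_{\mathrm u}$, the paper \cite{kon2} reaches the triangular form by formal normalization and Artin's theorem, and \cite{ms} uses these two tools in dimension three.

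Our proof does not construct eigenvalues. Take $y=\tr R$ as a coordinate and put $v=R\partial_y$. Then $g=\det R$ satisfies
$$
v(g)=g .
$$
This is one component of the known identity $R^*\ddd\det R=\det R\,\ddd\tr R$ \cite[Proposition 2.2]{bkm}. Although $v$ depends on $g$, we regard $v$ as given and the equation as \emph{linear} in $g$. One lemma, on the invertibility of $v-\mu$ for a constant $\mu$, then does both halves of the work. Its uniqueness part gives $g=0$, and its existence part gives the linearizing coordinate. The two series in $\Sigma_+$ are the resonances of these two applications. No normal form theorem is quoted, and nothing is assumed from \cite{kon1}.

Several ingredients are not new. The formulas of Section \ref{local}, the argument for $\mathfrak b_4^\pm$ and $\mathfrak c_5^\pm$, and the passage from an operator with zero first column to a vector field come from \cite{kon1}. So do the counterexamples, which we have modified and grouped. Classifying LSA through the characteristic polynomial is the approach taken in dimension three in \cite{scapucci}. Lemma \ref{key} is a classical type of statement, going back to Poincar\'e and Sternberg \cite{sternberg}. Lemma \ref{small} is a special case of Brjuno's theorem, proved by his order-doubling scheme.

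Section \ref{local} rewrites the Nijenhuis condition, Section \ref{proof1} proves Theorem \ref{class}, and Section \ref{proof2} proves Theorems \ref{smooth} and \ref{analytic}. Appendix A proves the lemma on $v-\mu$. Appendix B is needed only for negative Brjuno $\alpha$ in Theorem \ref{analytic}. Subscripts $x,y$ denote partial derivatives, and $\mm^k$ is the space of functions with no Taylor terms of degree less than $k$.

\section{Nijenhuis operators in dimension two}\label{local}

For $R=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ put $\tau=\tr R$ and $g=\det R$. The torsion is determined by
\begin{equation}\label{tors}
\mathcal N_R(\partial_x,\partial_y)=
\begin{pmatrix}ab_x+cb_y-ba_x-da_y\\ ad_x+cd_y-bc_x-dc_y\end{pmatrix}
+R\begin{pmatrix}a_y-b_x\\ c_y-d_x\end{pmatrix}
=\begin{pmatrix}a\tau_y-b\tau_x-g_y\\ c\tau_y-d\tau_x+g_x\end{pmatrix}.
\end{equation}
Substituting $c=d_x=0$, or $\tau=y$, gives two criteria.

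\begin{corr}\label{triang}
If $c=0$ and $d=d(y)$, then $R$ is Nijenhuis if and only if $ba_x+(d-a)a_y=0$. This holds, for any $b$, when $a=0$ or $a=d$.
\end{corr}

\begin{corr}\label{trace}
The Nijenhuis operators with $\tr R=y$ are exactly the operators
\begin{equation}\label{form}
R=\mat{g_y}{f}{-g_x}{y-g_y}
\end{equation}
in which the functions $f,g$ satisfy
\begin{equation}\label{eigen}
fg_x+(y-g_y)g_y=g.
\end{equation}
\end{corr}

Equation \eqref{eigen} states that $g$ is the determinant of \eqref{form}. It also reads $v(g)=g$, where $v=R\partial_y$ is the second column.

\begin{prop}\label{morse}
Let $R$ be Nijenhuis with $R(0)=0$, $\tr R=y$ and $g_{xx}(0)\ne0$. Then in suitable coordinates $R$ is one of the linear operators $\mathfrak b_4^\pm$, $\mathfrak c_5^\pm$.
\end{prop}
{\it Proof.} We have $g\in\mm^2$, so the equation $g_x=0$ defines a curve $x=s(y)$ through the origin. By Taylor's formula $g=\kappa(y)+(x-s(y))^2G(x,y)$ with $\kappa\in\mm^2$ and $G(0)\ne0$. Take $(x-s(y))\sqrt{|G|}$ as the new $x$. Then $g=\pm x^2+\kappa(y)$, and \eqref{eigen} becomes
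$$
\pm2xf+(y-\kappa')\kappa'=\pm x^2+\kappa .
$$
Setting $x=0$ gives $(y-\kappa')\kappa'=\kappa$, and therefore $f=x/2$. Differentiation gives $\kappa''(y-2\kappa')=0$. If $\kappa''(0)\ne0$, then $\kappa'=y/2$. If $\kappa''(0)=0$, then $y-2\kappa'$ has a simple zero at $0$, so $\kappa''=0$ and $\kappa'=0$. Thus \eqref{form} is
$$
\mat{y/2}{x/2}{\mp2x}{y/2}\qquad\text{or}\qquad\mat{0}{x/2}{\mp2x}{y}.
$$
Taking $y/2$, respectively $-y/2$, as the new $y$ gives $\mathfrak c_5^\mp$, respectively $\mathfrak b_4^\pm$. $\blacksquare$

\section{Proof of Theorem \ref{class}}\label{proof1}

The listed operators are Nijenhuis: use Corollary \ref{trace} for the two matrices just displayed, and Corollary \ref{triang} for the others. Now let $R$ be any linear Nijenhuis operator.

\subsection{Zero trace}

By \eqref{tors} the determinant is constant, hence zero. The values of $R$ therefore form a linear subspace of the cone $a^2+bc=0$ in the space of traceless matrices. This cone contains no plane, so $R=\ell\,\partial_x\otimes\ddd y$ in suitable linear coordinates, with $\ell$ a linear function. There are three inequivalent cases. If $\ell=0$, we have $\mathfrak c_1$. If $\ell\ne0$ vanishes on the image line of $R$, that is, $\ell_x=0$, rescaling $x$ gives $\mathfrak c_3$. If $\ell_x\ne0$, the coordinates $(\ell,\ell_xy)$ give $\mathfrak b_{1,0}$.

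\subsection{Non-zero trace}

Take $y=\tr R$ and write $g=Ax^2+Bxy+Cy^2$. The remaining freedom is $x\mapsto sx+ty$ with $s\ne0$, and it preserves the sign of $A$. If $A\ne0$, Proposition \ref{morse} gives $\mathfrak b_4^\pm$ or $\mathfrak c_5^\pm$; the differential of the change found there is a linear equivalence. These four algebras are distinguished by the sign of $A$ and the rank of $g$.

If $A=0$, then \eqref{eigen} at $y=0$ gives $B=0$. The equation reduces to $C\in\{0,\frac14\}$ and leaves $f=\gamma x+\varepsilon y$ arbitrary. The change $x\mapsto sx+ty$ preserves $C$ and $\gamma$, and replaces $\varepsilon$ by $s\varepsilon+t(1-4C-\gamma)$. So we can make $\varepsilon=0$, except that for $\gamma=1-4C$ there is one more class, with $\varepsilon\ne0$. After rescaling the coordinates we obtain:
\begin{itemize}
\item for $C=0$, the algebras $\mathfrak c_2$ (if $\gamma=0$), $\mathfrak b_{1,1/\gamma}$ (if $\gamma\ne0$), and the extra class $\mathfrak b_3$;
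\item for $C=\frac14$, the algebras $\mathfrak c_4$ (if $2\gamma=1$), $\mathfrak b_{2,\beta}$ (if $2\gamma=1-\frac1\beta$), and the extra class $\mathfrak b_5$. $\blacksquare$
\end{itemize}

\section{Proof of Theorems \ref{smooth} and \ref{analytic}}\label{proof2}

For $\mathfrak b_{1,\alpha}$ with $\alpha\ne0$ we take $\alpha y$ as the new $y$. Then this algebra and $\mathfrak b_3$ are both given by
\begin{equation}\label{lin}
R_1=\mat{0}{\gamma x+\varepsilon y}{0}{y},
\end{equation}
with $(\gamma,\varepsilon)=(1/\alpha,0)$ and $(\gamma,\varepsilon)=(1,1)$ respectively. We write $D=\gamma x\partial_x+y\partial_y$. The first two subsections treat the non-degenerate algebras, and the other three give counterexamples. All counterexamples but one are polynomial and work in both categories.

\subsection{Algebras $\mathfrak b_4^\pm$, $\mathfrak c_5^\pm$}

If $R$ has one of these linear parts, then $(x,\tr R)$ are coordinates, and in them $g_{xx}(0)=\pm2$. Proposition \ref{morse} linearizes $R$.

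\subsection{Algebra $\mathfrak b_3$ and the non-degenerate $\mathfrak b_{1,\alpha}$}

Let $R$ be Nijenhuis with linear part \eqref{lin}. We have to linearize $R$ in two cases:
\begin{itemize}
\item[(a)] in either category, $\gamma>0$ and $\gamma\notin\{\frac13,\frac14,\dots\}\cup\{2,3,\dots\}$;
\item[(b)] in the analytic category, $\varepsilon=0$ and $1/\gamma$ is a negative Brjuno number.
\end{itemize}
Replace $y$ by $\tr R$. This change is tangent to the identity, so it preserves $R_1$, and $R$ takes the form \eqref{form}. The field $v=R\partial_y$ has linear part $(\gamma x+\varepsilon y)\partial_x+y\partial_y$.

\emph{Step 1: $g=0$.} Since $\det R_1=0$, we have $g\in\mm^3$, and $(v-1)g=0$ by \eqref{eigen}. There is no relation $i\gamma+j=1$ with integers $i,j\ge0$ and $i+j\ge3$. Indeed, in case (a) it would force $j=0$ and $\gamma=1/i$, and in case (b) $\gamma$ is irrational. By Lemma \ref{key}, $v-1$ is injective on $\mm^3$. Hence $g=0$, and \eqref{form} becomes
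$$
R=v\otimes\ddd y,\qquad v=(\gamma x+\varepsilon y+F)\partial_x+y\partial_y,\qquad F\in\mm^2.
$$

\emph{Step 2: the coordinate.} It suffices to find $u\in x+\mm^2$ with $v(u)=\gamma u+\varepsilon y$, since then $v$ and $R=v\otimes\ddd y$ are linear in the coordinates $(u,y)$. In case (a) there is no relation $i\gamma+j=\gamma$ with $i+j\ge2$, as it would force $i=0$ and $\gamma=j$. By Lemma \ref{key} there is $w\in\mm^2$ with $(v-\gamma)w=F$, and we take $u=x-w$. In case (b) the function $u$ is given by Lemma \ref{small}.

\subsection{Algebras $\mathfrak c_1$, $\mathfrak c_2$, $\mathfrak c_3$, $\mathfrak b_{1,0}$}

For $\mathfrak c_1$, $\mathfrak c_3$ and $\mathfrak b_{1,0}$ put $y^2$ in the lower right entry of the linear operator. For $\mathfrak c_2$ put $x^2$ in the upper left entry. The results are Nijenhuis by Corollary \ref{triang}. They are not linearizable, because the trace (for $\mathfrak c_2$, the determinant) vanishes identically for the linear operator but not for the new one.

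\subsection{Algebras $\mathfrak c_4$, $\mathfrak b_{2,\beta}$, $\mathfrak b_5$}

The linear operators are $y\Id+\ell\,\partial_x\otimes\ddd y$, where $\ell=y$ or $\ell=\sigma x$ with $\sigma\in\mathbb R$. For any $f\in\ell+\mm^2$ the operator $R=y\Id+f\,\partial_x\otimes\ddd y$ is Nijenhuis by Corollary \ref{triang}. Suppose that it equals the linear operator in coordinates $(u,\bar y)$. Comparing traces gives $\bar y=y$, so $u_x\ne0$ and $fu_x=\ell(u,y)$. Differentiating in $x$, we see that $f_x$ equals the constant $\ell_x$ at every zero of $f$ near the origin. This fails for $f=y-x^2$ and for $f=\sigma x+xy$.

\subsection{The degenerate $\mathfrak b_{1,\alpha}$ with $\alpha\ne0$}

\emph{Case $\gamma=m\in\{2,3,\dots\}$.} Take $R=v\otimes\ddd y$ with $v=D+y^m\partial_x$; it is Nijenhuis by Corollary \ref{triang}. If $R$ equals \eqref{lin} in coordinates $(u,\bar y)$, then $\bar y=\tr R=y$, so $u_x(0)\ne0$ and $v(u)=mu$. But the Taylor coefficient of $y^m$ in $v(u)-mu=(D-m)u+y^mu_x$ is $u_x(0)$, a contradiction.

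In the two remaining cases we give $R$ with $\det R\not\equiv0$. This rules out linearization, since $\det R_1\equiv0$.

\emph{Case $\gamma=1/m$, $m\in\{3,4,\dots\}$.} The functions $g=x^m$ and $f=x/m$ satisfy \eqref{eigen}, and the operator \eqref{form} has linear part \eqref{lin}.

\emph{Case $\gamma<0$.} If $\gamma=-q/p$ with positive integers $p,q$, put $h=x^py^q$. In the smooth category, for any $\gamma<0$, put
$$
h=\exp\big(-x^{-2}|y|^{2\gamma}\big)\quad\text{for } xy\ne0,\qquad h=0\quad\text{for } xy=0.
$$
This $h$ is $O(|xy|^n)$ near the origin for every $n$. In each open quadrant, every derivative of $h/y$ is a linear combination of terms $|x|^s|y|^th$. So $h/y$, extended by zero, is smooth and flat on the axes. For both choices $Dh=0$, and
$$
R=\mat{h}{\gamma x(1-h/y)}{0}{y}
$$
has linear part \eqref{lin} and determinant $yh\not\equiv0$. It is Nijenhuis by Corollary \ref{triang}, because
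$$
\gamma x(1-h/y)h_x+(y-h)h_y=(1-h/y)\,Dh=0 .
$$
Every entry of the two tables has now been covered. $\blacksquare$

\appendix

\section{Appendix: The equation $v(u)-\mu u=w$}

\begin{lemma}\label{key}
Let $v$ be a vector field with $v(0)=0$ and linear part $(\gamma x+\varepsilon y)\partial_x+y\partial_y$. Let $k\ge1$ and $\mu\in\mathbb R$ be such that $\mu\ne i\gamma+j$ for all integers $i,j\ge0$ with $i+j\ge k$. Then:
\begin{enumerate}
\item in the analytic category, $v-\mu$ is injective on $\mm^k$;
\item if $\gamma>0$, then $v-\mu$ is bijective on $\mm^k$ in both categories.
\end{enumerate}
\end{lemma}
{\it Proof.} Modulo terms of higher degree, $v(x^iy^j)=(i\gamma+j)x^iy^j+i\varepsilon x^{i-1}y^{j+1}$. So for every $N>k$ the operator $v-\mu$ on the finite-dimensional space $\mm^k/\mm^N$ is triangular with non-zero diagonal, hence bijective. In particular, any element of $\mm^k$ killed by $v-\mu$ has zero Taylor series. This proves the first claim. For the second, it remains to prove bijectivity on $\mm^N$ for one large $N$.

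Rescaling $x$, we make $\varepsilon$ as small as we like. Since $\gamma>0$, there is then $\delta>0$ such that the Jacobi matrix $J$ of $v$ satisfies $\langle J\xi,\xi\rangle\ge\delta|\xi|^2$ on every sufficiently small closed ball about the origin. Let $\varphi_t(z)$, $t\ge0$, be the flow of $-v$. On such a ball $|\varphi_t(z)|\le e^{-\delta t}|z|$, and solutions of the variational equation $\dot Z=-J(\varphi_t)Z$ contract at the same rate. Fix $N>k$ with $\delta N>\mu$.

If $u\in\mm^N$ and $v(u)=\mu u$, then $u=e^{\mu t}\,u\circ\varphi_t=O(e^{(\mu-\delta N)t})$ as $t\to\infty$. Hence $u=0$.

Given $w\in\mm^N$, put
\begin{equation}\label{int}
u=\int_0^\infty e^{\mu t}\,w\circ\varphi_t\,\ddd t .
\end{equation}
The integral converges uniformly, and $u=O(|z|^N)$. Differentiating the equality $u\circ\varphi_s=e^{-\mu s}\int_s^\infty e^{\mu t}\,w\circ\varphi_t\,\ddd t$ at $s=0$ gives $v(u)-\mu u=w$. It remains to check that $u$ belongs to the given category.

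In the analytic category the same estimates hold on a ball in $\mathbb C^2$, with the real part of the Hermitian product. So \eqref{int} is holomorphic, and it is real at real points.

In the smooth category, every $z$-derivative of $\varphi_t$ is $O(e^{-\delta t})$, uniformly on the ball. For first derivatives this was noted above. A higher derivative satisfies the variational equation with an added term, each summand of which contains at least two derivatives of lower order as factors. By induction this term is $O(e^{-2\delta t})$, and variation of constants gives the claim. Now any derivative of $w\circ\varphi_t$ is a sum of products of $r$ derivatives of $\varphi_t$ and a derivative of $w$ of order $r$ taken at $\varphi_t$, for various $r$. The last factor is $O(e^{-\delta\max(N-r,0)t})$, so each product is $O(e^{-\delta Nt})$. Thus \eqref{int} may be differentiated any number of times. $\blacksquare$

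\section{Appendix: Small denominators}

We use one fact about continued fractions \cite{khinchin}: for integers $j,m$ with $0<j<q_{n+1}$,
\begin{equation}\label{cf}
|j\alpha-m|\ge|q_n\alpha-p_n|>\frac1{2q_{n+1}}.
\end{equation}

\begin{lemma}\label{small}
Let $\alpha=1/\gamma$ be a Brjuno number and $v=D+F\partial_x$, where $D=\gamma x\partial_x+y\partial_y$ and $F\in\mm^2$ is analytic. Then $v(u)=\gamma u$ for some analytic $u\in x+\mm^2$.
\end{lemma}
{\it Proof.} Below $N$ runs through $1,2,4,8,\dots$. Let $\omega_N$ be the minimum of $1$ and the numbers $|(i-1)\gamma+j|=|\gamma|\,|i-1+j\alpha|$ with $i,j\ge0$ and $2\le i+j\le2N$. Put
$$
\theta_N=\Big(\frac{\omega_N}{24N^4}\Big)^{1/N},\qquad \rho_N=\Big(1-\frac1{4N}\Big)\theta_N .
$$
If $q_n\le2N<q_{n+1}$, then $\log(1/\omega_N)\le\log q_{n+1}+\mathrm{const}$ by \eqref{cf}. For fixed $n$, the sum of $1/N$ over such $N$ is at most $4/q_n$. So the Brjuno condition gives $\sum N^{-1}\log(1/\omega_N)<\infty$, and hence $\prod\rho_N>0$.

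Let $\Delta(r)=\{|x|<r,\ |y|<r\}\subset\mathbb C^2$. Say that $F$ has \emph{type} $(N,r)$ if $F\in\mm^{N+1}$ is holomorphic with $|F|\le r$ on $\Delta(r)$. The given $F$ has type $(1,r_0)$ for small $r_0$. We show that a change of $x$ turns type $(N,r)$ into type $(2N,\rho_Nr)$.

After rescaling both coordinates we may assume $r=1$, so the Taylor coefficients satisfy $|F_{ij}|\le1$. Let $P$ be the part of $F$ of degree at most $2N$. It has at most $3N^2$ terms, and $(D-\gamma)w=P$ for
$$
w=\sum_{N<i+j\le2N}\frac{F_{ij}\,x^iy^j}{(i-1)\gamma+j}.
$$
Write $\theta=\theta_N$. On the closure of $\Delta(\theta)$, the Schwarz lemma and termwise estimates give
$$
|F|\le\theta^{N+1},\qquad |P|\le3N^2\theta^{N+1},\qquad |w|\le\frac{\theta}{8N^2},\qquad |w_x|\le\frac1{4N}.
$$
So for $(\bar x,y)\in\Delta(\rho_N)$ the map $x\mapsto\bar x+w(x,y)$ is a contraction of the disc $|x|\le\theta$ into its interior. Its fixed point defines a holomorphic inverse $\psi_N:\Delta(\rho_N)\to\Delta(\theta)$ of the change $\bar x=x-w$, $\bar y=y$. We have
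$$
v(\bar x)=\gamma\bar x+(F-P-Fw_x).
$$
Thus the new nonlinear term $(F-P-Fw_x)\circ\psi_N$ lies in $\mm^{2N+1}$. On $\Delta(\rho_N)$ it is bounded by $(3N^2+2)\theta^{N+1}\le\frac5{24}\theta<\rho_N$, as required.

Now iterate, undoing the rescaling at each step. The compositions $\psi_1\circ\psi_2\circ\psi_4\circ\dots\circ\psi_N$ have real coefficients, preserve $y$, and map the fixed bidisc $\Delta(r_0\prod\rho_N)$ into $\Delta(r_0)$. Their Taylor coefficients stabilize, because $\psi_N$ differs from the identity by terms of degree greater than $N$. By Cauchy's inequalities the limit series converges. It defines a coordinate change, tangent to the identity, which takes $v$ to $D$ up to every order, and hence exactly. The new first coordinate is the required $u$. $\blacksquare$

\end{document}
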